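\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\wt}{\operatorname{wt}}

\title{Optimal Online Matching with General Arrivals,\\ up to Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online matching with general vertex arrivals, all vertices of a possibly non-bipartite graph arrive online. The optimal competitive ratio of \emph{fractional} algorithms in this model is $\Gamma\approx0.526$. For \emph{integral} algorithms, the best published ratio is the $1/2+\Omega(1)$ of Gamlath, Kapralov, Maggiori, Svensson and Wajc. We show that randomization closes the whole gap, unless the graph contains many disjoint short cycles. For every $\eps>0$ we give one randomized integral algorithm with the following guarantees, where $g=\widetilde O(\eps^{-3})$.
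\begin{enumerate}
\item It is $(\Gamma-\eps)$-competitive on all graphs of girth greater than $g$. No girth bound permits a ratio above $\Gamma$.
\item On every graph, it matches at least $(\Gamma-\eps)\OPT-O_\eps(\nu)$ edges in expectation, where $\nu$ is the maximum number of vertex-disjoint cycles of length at most $g$.
\item It is $(\Gamma-\eps)$-competitive on arbitrary graphs whose edges are sampled independently at a small constant rate. Here too $\Gamma$ is optimal.
\end{enumerate}
Whether the term $O_\eps(\nu)$ can be removed remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Karp, Vazirani and Vazirani~\cite{KVV} introduced online matching for bipartite graphs with one side known in advance. In their model indivisibility costs nothing: the randomized \textsc{ranking} algorithm is $(1-1/e)$-competitive, and no fractional algorithm does better. A recurring question is whether randomized integral algorithms keep up with fractional ones in richer models~\cite{HTW}. This is not automatic. For AdWords with large bids, Panigrahi and Zhang~\cite{PZ} recently showed that they do not.

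We study this question under general vertex arrivals. Each vertex arrives with its edges to earlier vertices. It is either matched immediately to a free earlier neighbor, or left for later vertices to take. The fractional problem is now solved, while for the integral problem the published results only go slightly beyond the ratio $1/2$ of the greedy algorithm. We show that short cycles are the only thing that could separate the two problems.

\subsection{Prior Work and Our Results}

The input and the arrival order do not depend on the algorithm's coins. We write $\OPT$ for the size of a maximum matching. A fractional algorithm fixes a value $x_e\ge0$ for each edge on its arrival, subject to $\sum_{e\ni v}x_e\le1$ for all $v$, and earns $|x|=\sum_ex_e$. Upper bounds on the competitive ratio are hardness results.

\paragraph{Fractional algorithms.}
Wang and Wong~\cite{WW} gave a fractional algorithm with ratio
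\begin{equation}\label{eq:gamma}
\Gamma=\max_{\kappa\ge1}\ \Bigl(1+\bigl(\tfrac{\kappa+1}{2}\bigr)^{\frac{\kappa+1}{2\kappa}}\bigl(\tfrac{\kappa-1}{2}\bigr)^{\frac{\kappa-1}{2\kappa}}\Bigr)^{-1}\approx0.526 .
\end{equation}
Tang and Zhang~\cite{TZ} obtained the same ratio by water-filling. Tang~\cite{Tang} proved that it is optimal, even for bipartite graphs.

\paragraph{Integral algorithms.}
Gamlath et al.~\cite{GKMSW} showed that $1/2$ is optimal under edge arrivals, and that it can be beaten under general vertex arrivals. They round a version of the Wang--Wong algorithm that is itself only slightly better than greedy, and gain a small unspecified constant. This is still the best published ratio (see~\cite{Tang,HTWZ}). Better ratios are known for forests, even under edge arrivals~\cite{BST}. Fractional matchings in which \emph{every} edge has a small value can be rounded with little loss~\cite{CW,BSVW}, but an adversary can force large values.

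Our first result determines the optimal integral ratio for graphs of large girth. The degrees are unrestricted and the graph need not be bipartite.

\begin{thm}\label{thm:girth}
For every $\eps\in(0,1/2]$ there are $g=O(\eps^{-3}\log(1/\eps))$ and a randomized integral online algorithm that is $(\Gamma-\eps)$-competitive on all graphs of girth greater than $g$. Conversely, for every $g$, no online algorithm is better than $\Gamma$-competitive on bipartite graphs of girth greater than $g$.
\end{thm}

Thus, unlike forests, graphs of large girth carry the full hardness of the fractional problem. The algorithm is defined on all graphs, and its guarantee degrades only with the number of disjoint short cycles. Let $\nu_g(G)$ be the maximum number of vertex-disjoint cycles of length at most $g$ in $G$.

\begin{thm}\label{thm:general}
There is $K=K(\eps)$ such that, on every graph $G$, the matching $M$ found by the algorithm of Theorem~\ref{thm:girth} satisfies
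\[
\E|M|\ \ge\ (\Gamma-\eps)\OPT-K\,\nu_g(G).
\]
\end{thm}

Our proof in fact counts only the short cycles of a subgraph of maximum degree $O_\eps(1)$, formed by the edges of large fractional value. So the algorithm also handles many dense inputs. In a \emph{$q$-sampled instance}, the adversary fixes any graph, an arrival order and probabilities $q_e\le q$. Each edge $e$ is present independently with probability $q_e$. The algorithm sees only the present edges, and is compared with $\E[\OPT]$.

\begin{thm}\label{thm:sampled}
There is $q=q(\eps)>0$ such that the same algorithm is $(\Gamma-\eps)$-competitive on all $q$-sampled instances. Conversely, for every $q>0$, no online algorithm is better than $\Gamma$-competitive on $q$-sampled instances.
\end{thm}

\paragraph{What remains open.}
We do not prove that $\Gamma$ is attainable on all graphs, and Theorem~\ref{thm:general} is vacuous when $\nu_g(G)$ is comparable to $\OPT$. The theorem does restrict what a separation could look like. Instances that force an integral ratio below $\Gamma$ must contain $\Omega(\OPT)$ disjoint cycles of bounded length.

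\subsection{Our Techniques}

\paragraph{A roundable optimal fractional algorithm.}
Suppose the earlier neighbors of $v$ have fractional degrees $\ell_u$, and are free independently with probabilities $1-\ell_u$. To match $v$ to each $u$ with probability $x_{uv}$, we need
\begin{equation}\label{eq:product}
\sum_{u\in S}x_{uv}\ \le\ 1-\prod_{u\in S}\ell_u\qquad\text{for every set $S$ of earlier neighbors of $v$.}
\end{equation}
Buchbinder, Naor and Wajc~\cite{BNW} identified this condition for one-sided arrivals with two choices per vertex. The algorithms of~\cite{WW,TZ} violate it, since they completely fill two neighbors that are almost full. We keep their pricing function, but stop pouring as soon as the new dual constraints hold. This preserves the ratio $\Gamma$, and we show that it enforces~\eqref{eq:product}. The proof compares water-filling with one step of \textsc{ranking} on a hypothetical violating set, using the price interpretation of Devanur, Jain and Kleinberg~\cite{DJK}.

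\paragraph{Rounding.}
We show that every fractional matching satisfying~\eqref{eq:product} can be rounded online, losing only an $\eps$ fraction and a multiple of its weight on short cycles. The algorithm acts as if the neighbors of each arrival were independent. Kulkarni et al.~\cite{KLSST} analyze such an algorithm for edge coloring, by sampling a locally treelike subgraph and proving decay of correlations against a worst-case boundary. That kind of decay holds only below a threshold on the fractional values, and we cannot afford to scale our solution down by a constant.

We instead bound the errors in total. Our starting point is an observation of Gamlath et al.~\cite{GKMSW}: a change in the status of one vertex never grows into a change of several. We view such a change as a token that moves along edges. By discarding a few vertices at random, we make tokens short-lived. A martingale identity then expresses the correlations among the neighbors of $v$ through pairs of tokens that start together and reach $v$ along different edges. Such a pair either lives long or closes a short cycle. Finally, the resulting errors add up without amplification, because the idealized process is non-expansive in $\ell_1$.

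\section{Upper Bounds}\label{sec:upper}

We derive the negative halves of Theorems~\ref{thm:girth} and~\ref{thm:sampled} from the following result. The bound on the number of vertices comes from the construction in its proof.

\begin{thm}[Tang~\cite{Tang}]\label{thm:tang}
For every $\alpha>\Gamma$ there is $n$ such that no deterministic fractional online algorithm is $\alpha$-competitive on bipartite graphs with at most $n$ vertices.
\end{thm}

An \emph{$N$-lift} of a graph replaces each vertex by a fiber of $N$ vertices, and each edge by a perfect matching between the two fibers. The next lemma is well known (see~\cite{Csi}), and we recall its proof in Appendix~\ref{app:lift}.

\begin{lem}\label{lem:lift}
Every finite graph has lifts of arbitrarily large girth.
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:girth} and~\ref{thm:sampled}]
Suppose that $\mathcal A$ is $\alpha$-competitive on bipartite graphs of girth greater than $g$, with $\alpha>\Gamma$. Take $n$ from Theorem~\ref{thm:tang}, and fix an $N$-lift of $K_n$ with girth greater than $g$. Let $G$ be a bipartite input whose vertices are numbered $1,2,\dots$ in arrival order, with at most $n$ vertices.

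When $j$ arrives, we feed the fiber of $j$ to $\mathcal A$, together with the edges of the lift that lie over edges of $G$. For an edge $ij$ with $i<j$, let $Nx_{ij}$ be the expected number of edges that $\mathcal A$ matches between the two fibers. This defines a deterministic fractional online algorithm. The graph fed to $\mathcal A$ is bipartite, has girth greater than $g$, and has a matching of size $N\cdot\OPT(G)$. Hence $|x|\ge\alpha\OPT(G)$, contradicting Theorem~\ref{thm:tang}.

For $q$-sampled instances, join the fibers of adjacent vertices completely, and sample each edge with probability $q$. Two such fibers have a perfect matching with probability $1-o(1)$ as $N\to\infty$. The same simulation, with the expectation also taken over the sample, gives $|x|\ge(1-o(1))\alpha\OPT(G)$. For large $N$ this is again a contradiction.
\end{proof}

\section{General Vertex Arrivals}\label{sec:vertex}

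Section~\ref{sec:frac} gives a $\Gamma$-competitive fractional algorithm that satisfies~\eqref{eq:product}. Section~\ref{sec:warmup} rounds it on forests, where independence is exact. Section~\ref{sec:alg} gives the rounding algorithm for arbitrary graphs, and Section~\ref{sec:analysis} analyzes it.

Throughout, $N(v)$ is the set of neighbors of $v$ that arrive before $v$. When the arrival of $v$ is under discussion, $\ell_u$ is the fractional degree, or \emph{level}, of $u$ just before that arrival.

\begin{Def}
A fractional matching revealed under vertex arrivals is \emph{product-feasible} if~\eqref{eq:product} holds for every vertex $v$ and every $S\subseteq N(v)$.
\end{Def}

\subsection{Finding a fractional solution}\label{sec:frac}

We use the pricing function of~\cite{WW,TZ}. The next lemma lists the properties we need, and is proved in Appendix~\ref{app:potential}.

\begin{lem}\label{lem:potential}
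There is a continuous convex function $\Phi$ on $[0,1]$, with $\Phi(0)=0$ and $\Phi(1)=\Gamma$, whose right derivative $\varphi$ takes values in $[0,1]$ and which satisfies the following, with $\varphi(1):=1$.
\begin{enumerate}
\item[(a)] $1-\varphi(t)+\Phi(t)\ge\Gamma$ for all $t\in[0,1]$.
\item[(b)] If $t\in[0,1)$, $m\ge0$ and $m(1-\varphi(t))\le\Gamma-\Phi(t)$, then $m\le1$ and $\Phi(m)\le m(1-\varphi(t))$.
\end{enumerate}
\end{lem}

Think of $\varphi(t)$ as the price of a vertex at level $t$. Put $\Psi(t)=t-\Phi(t)$, which is concave and non-decreasing. If $v$ raises all its earlier neighbors to level at least $t$, its utility is
\[
Y_v(t)=\sum_{u\in N(v):\,\ell_u\le t}\bigl(\Psi(t)-\Psi(\ell_u)\bigr).
\]

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1} (fractional). On the arrival of $v$:
\begin{enumerate}
\item Let $\theta_v$ be the smallest $t\in[0,1]$ with $Y_v(t)+\Phi(t)\ge\Gamma$.
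\item Set $x_{uv}=\max\{\theta_v-\ell_u,\,0\}$ for every $u\in N(v)$.
\end{enumerate}}}
\medskip

The function $Y_v+\Phi$ is continuous, vanishes at $0$, and is at least $\Gamma$ at $1$. So $\theta_v$ exists and is positive.

\begin{lem}\label{lem:frac}
Algorithm 1 outputs a fractional matching with $|x|\ge\Gamma\cdot\OPT$.
\end{lem}
\begin{proof}
We maintain dual variables $y$. When $v$ arrives, set $y_v=Y_v(\theta_v)$, and increase each $y_u$ with $u\in N(v)$ by $\Phi(\ell_u+x_{uv})-\Phi(\ell_u)$. This keeps $\sum_uy_u=|x|$ and $y\ge0$.

We claim that every vertex has level at most $1$, and dual value at least $\Phi$ of its level. The update clearly preserves this for $u\in N(v)$. For $v$ itself, take $t<\theta_v$ and let $m(t)=\sum_{u\in N(v)}\max\{t-\ell_u,0\}$. Since $\varphi$ is non-decreasing,
\[
m(t)\,(1-\varphi(t))\ \le\ Y_v(t)\ <\ \Gamma-\Phi(t).
\]
Lemma~\ref{lem:potential}(b) gives $m(t)\le1$ and $\Phi(m(t))\le Y_v(t)$. Letting $t$ tend to $\theta_v$ proves the claim.

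After $v$ arrives, each $u\in N(v)$ has level at least $\theta_v$. So $y_u+y_v\ge\Phi(\theta_v)+Y_v(\theta_v)\ge\Gamma$. Dual values never decrease, and summing over a maximum matching gives $|x|\ge\Gamma\cdot\OPT$.
\end{proof}

\begin{lem}\label{lem:hall}
The output of Algorithm 1 is product-feasible.
\end{lem}
\begin{proof}
Suppose that $S\subseteq N(v)$ violates~\eqref{eq:product}. Deleting a vertex with $x_{uv}=0$ from $S$ keeps the violation, so assume $\ell_u<\theta_v$ for all $u\in S$. The set $S$ is nonempty, and there is $t<\theta_v$ with
\begin{equation}\label{eq:violation}
\ell_u\le t\ \text{ for all }u\in S,\qquad\text{and}\qquad \sum_{u\in S}(t-\ell_u)\ \ge\ 1-\prod_{u\in S}\ell_u .
\end{equation}
We show that $Y_v(t)+\Phi(t)\ge\Gamma$, which contradicts the minimality of $\theta_v$.

Draw independent uniform ranks $r_u\in[0,1]$ for $u\in S$. Let $R_u=r_u$ if $r_u>\ell_u$, and $R_u=1$ otherwise. Let $\tau=\min_{u\in S}R_u$. Let $\tau_u$ be the same minimum over $S\setminus\{u\}$, with $\min\emptyset=1$, and let $T_u=\max\{\ell_u,\tau_u\}$. Then $T_u\ge\tau$, and $T_u$ is independent of $r_u$.

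Up to a null event, $u$ attains the minimum with $\tau<1$ exactly when $\ell_u<r_u<T_u$, and then $\tau=r_u$. Since $\varphi(1)=1$, integrating over $r_u$ gives
\begin{align}
\sum_{u\in S}\E[T_u-\ell_u]&=\Pr[\tau<1]=1-\prod_{u\in S}\ell_u,\label{eq:mass}\\
\sum_{u\in S}\E[\Psi(T_u)-\Psi(\ell_u)]&=\E[1-\varphi(\tau)].\label{eq:utility}
\end{align}
Let $T=T_U$, where $U$ is an independent uniformly random element of $S$. By~\eqref{eq:violation} and~\eqref{eq:mass}, $\E[T]\le t$. As $\Psi$ is concave and non-decreasing, $J:=\Psi(t)-\E[\Psi(T)]$ is nonnegative. Moreover,
\[
J=(t-\E[T])+\E[\Phi(T)]-\Phi(t)\ \ge\ \E[\Phi(\tau)]-\Phi(t).
\]
Using~\eqref{eq:utility} and $|S|\,J\ge J$, we get
\[
Y_v(t)\ \ge\ \sum_{u\in S}\bigl(\Psi(t)-\Psi(\ell_u)\bigr)=\E[1-\varphi(\tau)]+|S|\,J\ \ge\ \E[1-\varphi(\tau)+\Phi(\tau)]-\Phi(t).
\]
By Lemma~\ref{lem:potential}(a), the right-hand side is at least $\Gamma-\Phi(t)$.
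\end{proof}

\subsection{Warmup: lossless rounding on forests}\label{sec:warmup}

A \emph{list} is an ordered subset of $N(v)$. In all our rounding schemes, $v$ draws a list independently of the past and takes the first available vertex on it.

\begin{lem}\label{lem:lists}
Let $a\in[0,1]^{N(v)}$ and $z\ge0$ satisfy $\sum_{u\in S}z_u\le1-\prod_{u\in S}(1-a_u)$ for all $S\subseteq N(v)$. Then there is a distribution over lists with the following property. If each $u$ is marked independently with probability $a_u$, then $u$ is the first marked vertex on a random list with probability exactly $z_u$.
\end{lem}
\begin{proof}
The function $S\mapsto1-\prod_{u\in S}(1-a_u)$ is monotone, submodular and zero on $\emptyset$, and $z$ lies in its polymatroid. By Edmonds' theorem~\cite{Edm}, $z$ is a convex combination of greedy vectors of lists. The greedy vector of $(u_1,\dots,u_k)$ has entry $a_{u_i}\prod_{j<i}(1-a_{u_j})$ at $u_i$, and zero outside the list. This entry is the probability that $u_i$ is the first marked vertex.
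\end{proof}

Let $x$ be product-feasible on a forest, and let each $v$ draw its list from Lemma~\ref{lem:lists} with $a_u=1-\ell_u$ and $z_u=x_{uv}$. The vertices of $N(v)$ lie in different components of the earlier graph, so they are free independently. By induction, every edge $e$ is matched with probability exactly $x_e$.

Cycles do break this. Give an edge the value $1/2$, and let a third vertex join both its endpoints with value $3/8$ each. The result is product-feasible and has value $5/4$, although $\OPT=1$. So a rounding theorem must charge for cycles. For a path or cycle $P$, write $\wt(P)=\prod_{e\in P}x_e$, and let
\[
W_g(x)=\sum_{\text{cycles }C,\ |C|\le g}\wt(C).
\]
Since $x$ is a fractional matching, induction on $j$ shows that
\begin{equation}\label{eq:paths}
\text{the paths with $j$ edges that start at a given vertex have total weight at most $1$.}
\end{equation}

\subsection{An algorithm for arbitrary graphs}\label{sec:alg}

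Fix $\delta\in(0,1/2]$, and set
\[
\rho=\frac\delta2,\qquad D=\frac2{\delta^2},\qquad \eta=\frac{\rho}{D+\rho},\qquad r=\Bigl\lceil\frac1\eta\ln\frac{16}{\eta^2}\Bigr\rceil,\qquad g=4r .
\]
Note that $g=O(\delta^{-3}\log(1/\delta))$. The rest of the paper is mostly devoted to the following theorem.

\begin{thm}\label{thm:rounding}
On every graph and every product-feasible $x$, Algorithm 2 below outputs a matching $M$ with
\[
\E|M|\ \ge\ \bigl(1-\tfrac32\delta\bigr)\,|x|-K_0\,W_g(x),\qquad\text{where } K_0=3g^3(2D)^{2g}.
\]
\end{thm}

We modify the warmup in two ways. First, $v$ considers only a random set $C_v$ of \emph{candidates}, so an edge of small value is rarely used. Second, we occasionally \emph{retire} a free vertex and never use it again.

The algorithm keeps a set $A$ of \emph{available} vertices, which are unmatched and not retired. It also keeps a deterministic number $p_u$ for each vertex. This is the probability that $u$ would be available if the neighbors of every arrival were independent. The algorithm never computes the true probabilities of its own random process. We treat real arithmetic as exact.

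\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 2} (rounding). Start with $A=\emptyset$. On the arrival of $v$:
\begin{enumerate}
\item \emph{Retirement steps.} For each $u\in N(v)$, independently remove $u$ from $A$ with probability $\rho x_{uv}$, and set $p_u\gets(1-\rho x_{uv})\,p_u$.
\item \emph{Matching step.}
\begin{enumerate}
\item Put each $u\in N(v)$ in $C_v$ independently with probability $c_u=\min\{1,Dx_{uv}\}$.
\item Independently, draw a list from Lemma~\ref{lem:lists} with $a_u=c_up_u$ and $z_u=(1-\delta)x_{uv}$. Let $L_v$ be its restriction to $C_v$.
\item If $L_v$ contains a vertex of $A$, match $v$ to the first such vertex and remove that vertex from $A$. Otherwise add $v$ to $A$.
\item Set $p_u\gets p_u-(1-\delta)x_{uv}$ for $u\in N(v)$, and $p_v\gets1-(1-\delta)\sum_{u\in N(v)}x_{uv}$.
\end{enumerate}
\end{enumerate}}}
\medskip

\begin{lem}\label{lem:defined}
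Algorithm 2 is well defined: in every matching step, $a$ and $z$ satisfy the hypothesis of Lemma~\ref{lem:lists}.
\end{lem}
\begin{proof}
Retirement steps decrease $p_u$ by at most $\rho\sum_{e\ni u}x_e\le\rho$ in total. So at the start of the matching step of $v$,
\[
1\ \ge\ p_u\ \ge\ 1-(1-\delta)\ell_u-\rho=(1-\delta)(1-\ell_u)+\delta/2 .
\]
Fix $S\subseteq N(v)$. Let $S_1=\{u\in S:c_u=1\}$ and $S_2=S\setminus S_1$, and put $b_i=\sum_{u\in S_i}x_{uv}$. Thinning a family of events independently at rate $1-\delta$ retains at least a $1-\delta$ fraction of the probability of their union. Together with~\eqref{eq:product}, this gives
\[
1-\prod_{u\in S_1}(1-a_u)\ \ge\ (1-\delta)\Bigl(1-\prod_{u\in S_1}\ell_u\Bigr)\ \ge\ (1-\delta)\,b_1 .
\]
For $u\in S_2$ we have $a_u\ge Dx_{uv}\,\delta/2=x_{uv}/\delta$. Hence $\prod_{u\in S_2}(1-a_u)\le e^{-b_2/\delta}\le\delta/(\delta+b_2)$. Combining the two bounds,
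\[
1-\prod_{u\in S}(1-a_u)\ \ge\ (1-\delta)\,b_1+\bigl(1-(1-\delta)b_1\bigr)\frac{b_2}{\delta+b_2}.
\]
Since $b_1+b_2\le1$, we have $1-(1-\delta)b_1\ge\delta+(1-\delta)b_2\ge(1-\delta)(\delta+b_2)$. So the right-hand side is at least $(1-\delta)(b_1+b_2)$, as required.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

\subsubsection{High-Level Description of Analysis}

Fix the input. We view Algorithm 2 as a sequence of \emph{steps}: one retirement step for each edge and one matching step for each vertex. Each step applies an independent random map to the \emph{state} $A$. The distribution of this map depends only on $x$. The map can be applied to any set of earlier vertices, whether or not the algorithm can reach that set.

The \emph{outcome} of the matching step of $v$ is the partner of $v$, or ``none''. Consider two distributions of the outcome. The first is the true one. The second is obtained by making the events $\{u\in A\}$ independent just before the step, while keeping their true probabilities. Let $\err(v)$ be the $\ell_1$ distance between the two.

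Section~\ref{sec:errors} shows that these errors reduce the matching by at most their sum. The main work is to bound that sum.

\begin{lem}[Key lemma]\label{lem:key}
$\displaystyle\sum_v\err(v)\le\rho\,|x|+5g^3(2D)^{2g}\,W_g(x)$.
\end{lem}

Both arguments rest on the way a single change propagates, which we describe first.

\subsubsection{Tokens}

The next lemma is the form we need of the stability property observed in~\cite{GKMSW}.

\begin{lem}\label{lem:single}
Apply one step, with the same random choices, to two states that differ only at $u$. The new states differ in at most one vertex. More precisely:
\begin{enumerate}
\item[(a)] If the step retires $u$, they are equal.
\item[(b)] If it is the matching step of $v$ and $u\in C_v$, they differ only at a vertex of $C_v\cup\{v\}$.
\item[(c)] In all other cases, they differ only at $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the matching step needs an argument. Let $B\ni u$ and $B'=B\setminus\{u\}$. If $u$ is not the first vertex of $L_v$ in $B$, then $v$ has the same outcome in both states, and they still differ only at $u$. Otherwise $u\in C_v$, and $v$ takes $u$ in $B$. In $B'$, either $v$ takes a later vertex $w\in L_v$, or $v$ becomes available. The new states then differ only at $w$ or only at $v$, respectively.
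\end{proof}

A \emph{token} is a pair of states that differ in one vertex and evolve under the same random choices. It \emph{sits} at the vertex where they differ, and it \emph{dies} when they become equal. It has an \emph{encounter} with $v$ if it sits in $C_v$ at the start of the matching step of $v$. By Lemma~\ref{lem:single}, a token moves only at encounters. An encounter with $v$ moves it along at most two edges, each joining $v$ to $C_v$.

\begin{lem}\label{lem:lifetime}
A token, started after any step from any pair of states, has at least $j$ encounters with probability at most $(1-\eta)^{j-1}$.
\end{lem}
\begin{proof}
Suppose the token sits at $u$ when $v$ arrives. It dies in the retirement steps of $v$ with probability $\rho x_{uv}$, and it has an encounter with $v$ with probability at most $Dx_{uv}$. Here $x_{uv}=0$ for non-neighbors.

Now start just after an encounter, so that the next step belongs to a new arrival. Summing over future arrivals, the probability of another encounter is at most $D/\rho$ times the probability of dying before one. These two events are disjoint, so the former has probability at most $D/(D+\rho)=1-\eta$. The lemma follows by induction on $j$.
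\end{proof}

\subsubsection{Errors Are Not Amplified}\label{sec:errors}

\begin{lem}\label{lem:additive}
$\displaystyle\E|M|\ge\Bigl(1-\delta-\frac\rho2\Bigr)|x|-\frac12\sum_v\err(v)$.
\end{lem}
\begin{proof}
Let $P$ be the vector of true probabilities $\Pr[u\in A]$. We track $\|P-p\|_1$. A retirement step multiplies one coordinate of both $P$ and $p$ by the same factor in $[0,1]$, so it does not increase this distance.

Consider the matching step of $v$. For a vector $a$ of probabilities, draw a state that contains each $u$ independently with probability $a_u$, and apply the step. Let $\mathcal T(a)$ be the vector of marginals of the new state. This map has three properties.
\begin{itemize}
\item $\|\mathcal T(a)-\mathcal T(a')\|_1\le\|a-a'\|_1$. Indeed, couple the two random states so that their expected Hamming distance is $\|a-a'\|_1$. By Lemma~\ref{lem:single} and the triangle inequality, the step does not increase Hamming distances.
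\item The step replaces $p$ by $\mathcal T(p)$, by the choice of the list distribution.
\item The step replaces $P$ by a vector at $\ell_1$ distance $\err(v)$ from $\mathcal T(P)$. Indeed, coordinate $u$ decreases by the probability of outcome $u$, and coordinate $v$ becomes the probability of ``none''.
\end{itemize}
So the step increases $\|P-p\|_1$ by at most $\err(v)$. At the end, $\|P-p\|_1\le\sum_v\err(v)$.

The update rules give $\sum_u(1-p_u)\ge2(1-\delta)|x|$ at the end. Every vertex outside the final state is matched or retired, and the expected number of retired vertices is at most $\rho|x|$. Therefore
\[
2\,\E|M|+\rho|x|\ \ge\ \sum_u(1-P_u)\ \ge\ 2(1-\delta)|x|-\sum_v\err(v).\qedhere
\]
\end{proof}

\subsubsection{Proof of the Key Lemma}

We first bound $\err(v)$ by covariances, then bound the covariances by collisions of tokens, and finally count collisions.

\paragraph{From errors to covariances.}
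Fix $v$. Let $F_u$ indicate that $u$ is available just before the matching step of $v$. For a fixed list $L=(u_1,\dots,u_k)$, put $Z_i=\prod_{j\le i}(1-F_{u_j})$, with $Z_0=1$.

Consider the hybrid distribution in which $F_{u_1},\dots,F_{u_i}$ have their true joint law, and the later indicators are independent of everything else. Compare the outcomes of $L$ under hybrids $i$ and $i-1$. The outcomes $u_1,\dots,u_{i-1}$ have the same probabilities. The probabilities of $u_i$ differ by $\Cov(F_{u_i},Z_{i-1})$. The remaining mass differs by the opposite amount, and is divided among the later outcomes in the same proportions. So the $\ell_1$ distance between the two outcome distributions is $2|\Cov(F_{u_i},Z_{i-1})|$. Since $L_v$ is independent of the state,
\begin{equation}\label{eq:cov}
\err(v)\ \le\ 2\,\E_{L_v}\sum_i\bigl|\Cov(F_{u_i},Z_{i-1})\bigr| .
\end{equation}

\paragraph{From covariances to collisions.}
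Let $s$ be a step that precedes the matching step of $v$. Consider the following experiment.
\begin{enumerate}
\item Run the algorithm up to just before $s$. From that state, perform $s$ twice independently, obtaining states $B$ and $B'$.
\item The states $B$ and $B'$ differ in at most one vertex if $s$ is a retirement step, and in at most two if $s$ is a matching step. Connect them by changing one vertex at a time, in a fixed order. Each change defines a token, so there are at most two tokens.
\item Draw two independent \emph{continuations}, each consisting of the random choices for all steps after $s$ and before the matching step of $v$. Independently, draw $C_v$ and $L_v$.
\end{enumerate}
An ordered pair $(\alpha,\beta)$ of these tokens, possibly with $\alpha=\beta$, \emph{collides at $v$} if the following holds. When $\alpha$ follows the first continuation and $\beta$ follows the second, they end at two \emph{different} vertices of $C_v$. Let $N_{s,v}$ be the number of colliding pairs. We claim that
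\begin{equation}\label{eq:collisions}
\err(v)\ \le\ \sum_s\E[N_{s,v}].
\end{equation}

Let $X$ and $Y$ be functions of the state just before the matching step of $v$. Write $X_s(B)$ for the expectation of $X$ when the process is started from $B$ after step $s$, and define $Y_s$ likewise. Evaluated along a run, $X_s$ and $Y_s$ are the Doob martingales of $X$ and $Y$. Increments at different steps are orthogonal, and $B,B'$ are conditionally independent copies of the state after $s$. Hence
\begin{equation}\label{eq:doob}
\Cov(X,Y)=\frac12\sum_s\E\bigl[(X_s(B)-X_s(B'))\,(Y_s(B)-Y_s(B'))\bigr].
\end{equation}
Fix a list, and take $X=F_{u_i}$ and $Y=Z_{i-1}$. The two states of a token give different values of $X$ only if the token ends at $u_i$. They give different values of $Y$ only if it ends in $\{u_1,\dots,u_{i-1}\}$. So, given $B$ and $B'$,
\begin{align*}
|X_s(B)-X_s(B')|&\le\sum_\alpha\Pr[\alpha\text{ ends at }u_i],\\
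|Y_s(B)-Y_s(B')|&\le\sum_\beta\Pr[\beta\text{ ends in }\{u_1,\dots,u_{i-1}\}].
\end{align*}
Multiply these bounds and sum over $i$. The continuations are independent, so the result is at most the conditional expected number of pairs that end at different vertices of the list. Since $L_v\subseteq C_v$, substituting into~\eqref{eq:doob} and~\eqref{eq:cov} proves~\eqref{eq:collisions}.

Call a collision \emph{long} if one of its two tokens had at least $r$ encounters in its continuation, and \emph{short} otherwise.

\paragraph{Long collisions.}
Fix $s$, and condition on $B$ and $B'$. Suppose a token has at least $r$ encounters before the matching step of $v$, and ends in $C_v$. This is the event that it has an encounter with $v$, and that this is its $j$-th encounter for some $j>r$. By Lemma~\ref{lem:lifetime}, the probabilities of these events sum over $v$ to at most
\[
\sum_{j>r}(1-\eta)^{j-1}=\frac{(1-\eta)^r}{\eta}.
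\]
There are at most four pairs, and either token of a pair may be the long-lived one. So step $s$ contributes at most $8(1-\eta)^r/\eta\cdot\Pr[B\ne B']$ long collisions in expectation.

For the retirement step of an edge $e$, we have $\Pr[B\ne B']\le2\rho x_e$. For the matching step of $w$, one of the two candidate sets must be nonempty, so $\Pr[B\ne B']\le2D\sum_{u\in N(w)}x_{uw}$. These bounds sum to $2(D+\rho)|x|=2\rho|x|/\eta$. By the choice of $r$, the expected number of long collisions over all $s$ and $v$ is at most
\begin{equation}\label{eq:long}
\frac{16\,(1-\eta)^r}{\eta^2}\,\rho\,|x|\ \le\ \rho\,|x| .
\end{equation}

\paragraph{Short collisions.}
The \emph{root} of step $s$ is $w$ if $s$ is the matching step of $w$, and is $u$ if $s$ is a retirement step that may retire $u$. Fix $s$ and $v$, and let $t$ be the root of $s$. Then $t$ arrives before $v$.

Let $H$ be the graph of all edges $uw$ with $u\in C_w$, for the candidate sets drawn in the two copies of $s$, in the two continuations, and for $v$. Each candidate set is drawn at most twice. So the edges appear in $H$ independently, edge $e$ with probability at most $2Dx_e$.

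Every token starts at $t$ or at a neighbor of $t$ in $H$. In a short collision, each of the two tokens moves at most $r-1$ times. So their final positions are joined to $t$ by walks in $H-v$ of length at most $2r-1$. These positions are distinct neighbors of $v$ in $H$. The two walks contain a path between them, which closes a cycle $C\subseteq H$ through $v$ of length at most $4r=g$. Following one walk from $t$ until it first meets $C$ gives a path $Q\subseteq H$ from $t$ to $C$. This path is possibly trivial, has fewer than $g$ edges, and shares no edge with $C$. By a union bound, $H$ contains such a pair $(C,Q)$ with probability at most
\[
\pi(t,v):=(2D)^{2g}\sum_{C\ni v,\ |C|\le g}\wt(C)\sum_{Q\text{ from $t$ to $C$},\ |Q|<g}\wt(Q).
\]

The matching step of $t$ has at most four pairs of tokens, so it contributes at most $4\pi(t,v)$ short collisions at $v$. A retirement step with root $t$ and edge $e$ has a token with probability at most $2\rho x_e$, independently of $H$, and then it has a single pair. So all steps with root $t$ together contribute at most $(4+2\rho)\,\pi(t,v)\le5\pi(t,v)$.

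It remains to sum over $t$ and $v$. Given $C$, there are at most $g$ choices of $v$, at most $g$ choices for the endpoint of $Q$ on $C$, and at most $g$ choices for the length of $Q$. By~\eqref{eq:paths}, the paths with a given endpoint and length have total weight at most $1$. So the expected number of short collisions over all $s$ and $v$ is at most
\begin{equation}\label{eq:short}
5\sum_{t,v}\pi(t,v)\ \le\ 5g^3(2D)^{2g}\,W_g(x).
\end{equation}
Lemma~\ref{lem:key} follows from~\eqref{eq:collisions}, \eqref{eq:long} and~\eqref{eq:short}. \qed

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Lemmas~\ref{lem:additive} and~\ref{lem:key} give $\E|M|\ge(1-\delta-\rho)|x|-\frac52g^3(2D)^{2g}W_g(x)$, and $\rho=\delta/2$.
\end{proof}

\subsubsection{Bounding the Weight of Short Cycles}

For $\lambda\ge0$, let $G_\lambda$ be the subgraph of edges with $x_e>\lambda$. If $\lambda>0$, its maximum degree is less than $1/\lambda$.

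\begin{lem}\label{lem:packing}
Every fractional matching $x$ satisfies $W_g(x)\le g^2\,\nu_g(G_\lambda)+2g\lambda\,|x|$.
\end{lem}
\begin{proof}
Take a maximal family of vertex-disjoint cycles of length at most $g$ in $G_\lambda$. It covers at most $g\,\nu_g(G_\lambda)$ vertices, and these meet every cycle of length at most $g$ in $G_\lambda$. By~\eqref{eq:paths}, such cycles through one vertex have total weight at most $g$. This accounts for the first term.

Every other cycle has an edge of value at most $\lambda$. Deleting one such edge from a cycle of length $j$ leaves a path with $j-1$ edges, and this path determines the cycle. Summing over the oriented first edge and applying~\eqref{eq:paths}, these paths have total weight at most $2|x|$. Summing over $j\le g$ gives the second term.
\end{proof}

\begin{lem}\label{lem:sampled}
On a $q$-sampled instance, the output of Algorithm 1 satisfies $\E[W_g(x)]\le gq\,\E|x|$.
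\end{lem}
\begin{proof}
Charge each cycle to its last-arriving vertex $v$. The cycle consists of an edge $uv$, a path $P$ among earlier vertices from $u$ to some $u'\ne u$, and the edge $u'v$. Let $I_{u'}$ indicate that $u'v$ is present. The weight of the cycle is at most $x_{uv}\wt(P)\,I_{u'}$, where absent edges have value zero.

Condition on the edges among the vertices that precede $v$. This fixes their levels and all the weights $\wt(P)$. Adding a neighbor to $v$ can only increase $Y_v$, and hence can only decrease $\theta_v$. So $x_{uv}$ is a non-increasing function of $I_{u'}$ when the other edges of $v$ are fixed. As the edges are independent, $\E[x_{uv}I_{u'}]\le q\,\E[x_{uv}]$. By~\eqref{eq:paths}, the relevant paths from $u$ have total weight at most $g$. Summing over $u$ and $v$ proves the lemma.
\end{proof}

\subsubsection{Calculating the Competitive Ratio}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:girth}, \ref{thm:general} and~\ref{thm:sampled}]
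Run Algorithm 1, and round its output by Algorithm 2 with $\delta=\eps$. Lemma~\ref{lem:hall} allows us to apply Theorem~\ref{thm:rounding}. Put $\lambda=\eps/(8gK_0)$ and $K=g^2K_0$. By Lemmas~\ref{lem:packing} and~\ref{lem:frac},
\[
\E|M|\ \ge\ \bigl(1-\tfrac74\eps\bigr)|x|-K\,\nu_g(G_\lambda)\ \ge\ (\Gamma-\eps)\OPT-K\,\nu_g(G_\lambda),
\]
where we used $\frac74\Gamma<1$. Since $\nu_g(G_\lambda)\le\nu_g(G)$, this proves Theorem~\ref{thm:general}. If the girth exceeds $g$, then $\nu_g(G)=0$, which gives Theorem~\ref{thm:girth}.

For Theorem~\ref{thm:sampled}, put $q=\eps/(4gK_0)$. Apply Theorem~\ref{thm:rounding} to each realization of the graph, and take expectations. By Lemmas~\ref{lem:sampled} and~\ref{lem:frac},
\[
\E|M|\ \ge\ \bigl(1-\tfrac74\eps\bigr)\E|x|\ \ge\ (\Gamma-\eps)\,\E[\OPT].\qedhere
\]
\end{proof}

\appendix

\section{Deferred Proof of Section~\ref{sec:upper}}\label{app:lift}

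\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let the graph have girth $j<\infty$, and let it have $m\ge1$ cycles of length $j$. A cycle in a lift projects to a closed non-backtracking walk. So no lift has a cycle shorter than $j$, and every $j$-cycle of a lift projects to a $j$-cycle.

In a uniformly random $2$-lift, each $j$-cycle yields two $j$-cycles with probability $1/2$, and none otherwise. So the expected number of $j$-cycles is $m$. The trivial $2$-lift has $2m$ of them, and hence some $2$-lift has fewer than $m$. A lift of a lift is a lift, so repeating this increases the girth as far as we like.
\end{proof}

\section{Deferred Proof of Section~\ref{sec:frac}}\label{app:potential}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $\kappa$ attain the maximum in~\eqref{eq:gamma}. Then $\kappa>1$, since $\kappa=1$ gives the value $1/2$. Put $b=(\kappa-1)/2>0$, and take the function of Wang and Wong,
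\[
f(y)=(1+b-y)^{(1+b)/\kappa}\,(b+y)^{b/\kappa},\qquad y\in[0,1].
\]
It is positive, and $\Gamma\,(1+f(0))=1$. Direct calculation gives
\[
f(y)f(1-y)=(1+b-y)(b+y),\qquad \frac{f'(y)}{f(y)}=-\frac{y}{(1+b-y)(b+y)} .
\]
Hence $f'(y)=-y/f(1-y)$.

Let $h(y)=\Gamma\,(y+f(1-y))$. Then $h'(y)=\Gamma\,\bigl(1+(1-y)/f(y)\bigr)>0$ and $h(1)=1$. Define $\Phi=0$ on $[0,h(0)]$, and $\Phi(h(y))=\Gamma y$ for $y\in[0,1]$. So $\Phi$ is continuous, $\Phi(0)=0$ and $\Phi(1)=\Gamma$. Its right derivative is $0$ on $[0,h(0))$, and
\[
\varphi(h(y))=\Bigl(1+\frac{1-y}{f(y)}\Bigr)^{-1}\in(0,1].
\]
The logarithmic derivative of $(1-y)/f(y)$ on $[0,1)$ is
\[
-\frac1{1-y}+\frac{y}{(1+b-y)(b+y)},
\]
which is negative because $y(1-y)<(b+y)(1+b-y)$. So $\varphi$ is non-decreasing, and $\Phi$ is convex.

For $t<h(0)$ we have $\varphi(t)=\Phi(t)=0$. Then (a) is immediate, and (b) holds because $m\le\Gamma$ and $\Phi(m)\le m$. For $t=h(y)$,
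\[
\Gamma-\Phi(t)=\Gamma\,(1-y),\qquad 1-\varphi(t)=\frac{1-y}{f(y)+1-y}=\frac{\Gamma\,(1-y)}{h(1-y)} .
\]
Part (a) follows from $h(1-y)\le1$. In part (b) we have $y<1$, so the hypothesis says that $m\le h(1-y)\le1$. By convexity and $\Phi(0)=0$,
\[
\Phi(m)\ \le\ m\,\frac{\Phi(h(1-y))}{h(1-y)}=m\,\frac{\Gamma\,(1-y)}{h(1-y)}=m\,(1-\varphi(t)).\qedhere
\]
\end{proof}

\end{document}
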